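\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lt}[3]{\mbox{let }#1\mbox{ be }!#2\mbox{ in }#3}
\newcommand{\fm}{\multimap}
\newcommand{\la}{\lambda}
\newcommand{\red}{\rightarrow}
\newcommand{\reds}{\rightarrow^{\star}}
\newcommand{\der}{\mathit{der}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\expand}{\mathit{expand}}
\newcommand{\apply}{\mathit{apply}}
\newcommand{\phase}{\mathit{phase}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mX}{\mathsf{X}}

\title{Soft lambda-calculus: optimal bounds\\ on the length of reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baillot and Mogbil proved that a soft lambda-term of size $n$ and depth $d$
has no reduction sequence longer than $n^{3(d+1)}$. We determine the optimal
degree and the optimal leading coefficient. Let
$S=d^d n^{d+1}/(d+1)^{d+1}$. Every reduction sequence has at most $S^2/6$
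steps, and the leftmost-outermost one has at most $(S+1)^2/8$. For each $d$
both bounds are asymptotically attained by closed typed terms, the second one
even when the best strategy is used. We then let the depth grow with the
size. The exponent $2(d+1)$ remains asymptotically optimal in the whole range
$d\leq n$, and the longest reduction from a term of size $n$ has length
$(\Theta(n/\log n))^{2n}$.
\end{abstract}

\section{Introduction}

A language designed to certify resource usage should provide bounds that are
close to what its programs can really consume. In Implicit Computational
Complexity the aim is usually to capture a class such as PTIME, and for that
purpose any polynomial will do. If the polynomial is to serve as a guarantee
on a given program, its degree and coefficients matter as well.

Two variants of Linear logic with polynomial cut-elimination are Girard's
Light linear logic (\cite{Gir98}) and Lafont's Soft linear logic
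(\cite{Laf04}). Terui gave a term calculus for the affine version of the
former (\cite{Ter01}), and Baillot and Mogbil gave one for the latter,
\emph{soft lambda-calculus} (\cite{BM04}). Their main theorem bounds all
reduction sequences of a term of size $n$ and depth $d$ by a polynomial, which
their proof shows can be taken to be $n^{3(d+1)}$.

This calculus has two kinds of steps. The \emph{proper} steps perform
substitutions. Lafont's weight argument bounds their number by $O(n^{d+1})$,
both for proof-nets and for terms (\cite{Laf04,BM04}). The same method has
been applied to type assignment systems for pure lambda-calculus
(\cite{GR07,DR14}) and to higher-order processes (\cite{DMS10}). The
\emph{commutation} steps move a \textit{let} out of the way of a redex. They
have no counterpart among the steps counted in these other systems, and they
account for the factor 3 in the exponent. It is known from the study of
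A-normal forms that such steps can cause a quadratic slowdown (\cite{Ken07},
see also \cite{ACGS19}). For soft lambda-calculus we know of no improvement on
the exponent $3(d+1)$, and of no matching lower bound.

Here we look for the exact worst case, as Beckmann did for simply typed
lambda-calculus (\cite{Bec01}). With the convention $0^0=1$, put
\[ S_d(n)=\frac{d^d}{(d+1)^{d+1}}\;n^{d+1}. \]
For each fixed $d$ we obtain the following asymptotic equivalents for the
maximum over all terms of size $n$ and depth $d$:
\begin{center}
\begin{tabular}{l@{\qquad}l}
length of the longest reduction & $S_d(n)^2/6$\\
length of the shortest reduction to normal form & $S_d(n)^2/8$\\
number of proper steps in a reduction & $S_d(n)/2$\\
size of a reduct & $S_d(n)$
\end{tabular}
\end{center}
In the last two lines the upper bound $O(n^{d+1})$ is Lafont's, and our
contribution is the exact coefficient. The upper bounds hold for untyped
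terms and the lower bounds for closed typed terms.

The upper bounds rest on two observations. First, two nodes of a term commute
at most once, however the commutations are interleaved with proper steps.
Second, an outermost box cannot be opened by a multiplexer that it contains,
so a term has to divide its size between the code that copies and the code
that is copied. This refines Lafont's weight and produces the coefficient of
$S_d$.

\textbf{Outline}. Section \ref{calculus} recalls the calculus. We prove the
upper bounds in section \ref{bounds} and their optimality in section
\ref{optimality}. Section \ref{unbounded} deals with terms whose depth grows
with their size. Two technical proofs are given in the appendix.

\section{Soft lambda-calculus}\label{calculus}

All definitions in this section are those of \cite{BM04}, rephrased in terms
of syntax trees. Pseudo-terms are given by
\[ t,u ::= x \mid \la x.t \mid (t\;u) \mid\ !t \mid \lt{t}{x}{u}. \]
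They are taken up to renaming of bound variables, and application associates
to the left. Variable occurrences are the \emph{leaves}. The word \emph{node}
refers to the other four constructs: abstractions, applications, \emph{boxes}
and \textit{let}s. In $\lt{t}{x}{u}$ the left child is $t$, and the right
child $u$, in which $x$ is bound, is the \emph{body}. The \emph{arity} of
this \textit{let} is the number of free occurrences of $x$ in $u$.

The \emph{depth} of a node or leaf is the number of boxes strictly above it,
and the depth of $t$ is the largest such number. The \emph{size} $|t|$ is the
total number of leaves, abstractions, boxes and \textit{let}s. Give
\emph{cost} 2 to a \textit{let} and cost 1 to any other node. As there is one
more leaf than there are binary nodes, the nodes of $t$ have total cost
$|t|-1$.

A pseudo-term is a \emph{term} if it satisfies two conditions.
\begin{itemize}
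\item[(T1)] A $\la$-bound variable has at most one occurrence, and no box lies
between this occurrence and the binder.
\item[(T2)] For a \textit{let}-bound variable, either no box lies between the
binder and any of the occurrences, or there is exactly one occurrence and
exactly one box in between. In the second case the variable is
\emph{temporary}. The same holds for free variables, counting all the boxes
above their occurrences.
\end{itemize}
We write $r(t)$ for the maximum of 1 and of the arities in $t$. This is
$\max(1,\mathit{rank}(t))$ in the notation of \cite{BM04}.

One-step reduction $\red$ is the contextual closure of the rules of figure
\ref{rules}, and $\reds$ is its reflexive and transitive closure. We use the
following results of \cite{BM04}: a reduct of a term is a term, and reduction
on terms is confluent.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{tabular}{l@{\quad}l}
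($\beta$) & $(\la x.v)\;u \red v[u/x]$\\
(bang) & $\lt{!u}{x}{v} \red v[u/x]$\\
(com1) & $\lt{(\lt{t}{y}{u})}{x}{v} \red \lt{t}{y}{(\lt{u}{x}{v})}$\\
(com2) & $(\lt{t}{y}{u})\;v \red \lt{t}{y}{(u\;v)}$
\end{tabular}}
\end{center}
\caption{Reduction rules}\label{rules}
\end{figure}

The ($\beta$) and (bang) steps are called \emph{proper}. A (bang) step is a
\emph{promotion step} if $x$ is temporary and a \emph{multiplexing step}
otherwise. In a commutation step we say that the \textit{let} binding $y$
\emph{crosses} the other displayed node. The depth of a step is that of the
root of its redex.

\begin{lemma}\label{onestep}
Consider one step from a term.
\begin{enumerate}
\item If it is not a multiplexing step, then no node is copied, the surviving
nodes keep their depth, and no arity increases.
\item Suppose it is a multiplexing step $\lt{!u}{x}{v}\red v[u/x]$ of arity
$k$. The surviving nodes outside $u$ keep their depth. Each node of $u$ is
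replaced by $k$ copies whose depth is smaller by one, and copies of a
\textit{let} have the same arity as the original. If the arity of a
\textit{let} outside $u$ increases, then it becomes $k$, and this
\textit{let} lies above the redex and at the same depth.
\end{enumerate}
\end{lemma}
\begin{proof}
Commutations change neither depths nor arities. For ($\beta$) use (T1). In a
promotion step $u$ leaves one box and enters one box, without being copied. In
a multiplexing step it leaves one box and enters none. An arity can then
increase only for a \textit{let} whose variable $y$ is free in $u$. By (T2),
$y$ has a single occurrence, and $!u$ is the only box between this occurrence
and the binder. The last claim follows.\qed
\end{proof}

Types are needed only for the examples. We use the system ISAL of \cite{BM04},
that is, second-order intuitionistic soft affine logic. Besides the usual
affine rules for $\fm$ and $\forall$, it admits the following two rules.
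\begin{itemize}
\item From $\Gamma\vdash u:\,!A$ and $\Delta,x_1:A,\dots,x_k:A\vdash v:B$
infer\\ $\Gamma,\Delta\vdash\lt{u}{x}{v[x/x_1,\dots,x/x_k]}:B$.
\item From $x_1:A_1,\dots,x_k:A_k\vdash v:B$ infer\\
$y_1:\,!A_1,\dots,y_k:\,!A_k\vdash\lt{\vec y}{\vec x}{!v}:\,!B$.
\end{itemize}
Here the vector notation stands for $k\geq0$ consecutive \textit{let}s.

\section{Bounds on the reduction}\label{bounds}

Fix a finite reduction sequence $\sigma$ from a term $t$. We follow the nodes
individually along $\sigma$. A proper step destroys the two displayed nodes of
its redex, and also the nodes of $u$ if $x$ does not occur. A commutation
moves its two nodes and preserves their identity. When a multiplexing step
makes $k\geq1$ copies of $u$, the leftmost copy consists of the old nodes and
the other $k-1$ copies consist of new nodes.

\begin{definition}
The \emph{nodes of $\sigma$} are the nodes of $t$ and all new nodes created
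along $\sigma$. The \emph{volume} $V(\sigma)$ is their total cost. The
\emph{family} of a node $p$ of $t$ consists of $p$, its copies, their copies,
and so on.
\end{definition}

\subsection{Bounding the volume}

\begin{proposition}\label{volume}
Let $t$ have size $n$ and depth $d$, and let $r=r(t)$. The family of a node of
depth $\delta$ has at most $r^\delta$ members. If $d=0$ then $V(\sigma)=n-1$,
and if $d\geq1$ then
\[ V(\sigma)\leq r^d(n-r). \]
In both cases $V(\sigma)\leq S_d(n)$.
\end{proposition}

\begin{proof}
By lemma \ref{onestep} a node of depth 0 stays at depth 0 and is never copied.
This settles the case $d=0$, so assume $d\geq1$.

Let $b_1,\dots,b_s$ be the boxes of depth 0 in $t$. Let $m_i$ be the total
cost of the nodes strictly inside $b_i$, and $r_i$ the largest arity in $b_i$
(0 if there is no \textit{let}). Let $m_0$ be the total cost of the nodes of
depth 0, and $r_0$ the maximum of 1 and of the arities at depth 0. Then
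\begin{equation}\label{sizes}
m_0+\dots+m_s=n-1,\qquad r=\max_i r_i,\qquad r_i\leq m_i\quad(0\leq i\leq s).
\end{equation}
To see the last inequality, note that a \textit{let} of arity $k\geq2$ and the
occurrences of its variable are at the same depth, so there are at least $k$
binary nodes at that depth in the subterm rooted at this \textit{let}. For
$r_i=1$ it suffices that the part considered contains a node.

\smallskip
\emph{Opening the outermost boxes.} Along $\sigma$ we let each box of depth 0
carry a set of indices. Initially $b_i$ carries $\{i\}$.
\begin{itemize}
\item A promotion step at depth 0 moves the contents of one such box into
another. The indices of the first are added to those of the second.
\item A multiplexing step at depth 0 and of arity $k$ destroys one such box. We
say that it \emph{releases} the indices of that box with \emph{multiplicity}
$k$. The boxes that it brings to depth 0 carry the empty set.
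\item A box erased by a ($\beta$) step disappears with its indices.
\end{itemize}
At a given moment let $\rho$ be the maximum of $r_0$ and of the $r_i$ for
which $i$ has been released. The following properties hold at all times.
\begin{itemize}
\item[(a)] If $i$ has not been released, all existing members of the families
of the nodes strictly inside $b_i$ lie strictly inside the box carrying $i$.
\item[(b)] A \textit{let} at depth 0 has arity at most $\rho$. A \textit{let}
inside a box carrying $J$ has arity at most $\max(\{\rho\}\cup\{r_j:j\in J\})$.
\end{itemize}
Property (a) is immediate by induction. For (b) we use lemma \ref{onestep}. A
step of positive depth takes place inside one box of depth 0 and does not
increase the largest arity in that box, nor any arity outside it. A promotion
step at depth 0 moves \textit{let}s together with their indices. A
multiplexing step at depth 0 has arity $k\leq\rho$, so the arities that
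increase remain at most $\rho$. The \textit{let}s that it takes out of the box
are covered by the new value of $\rho$. The other steps at depth 0 move no
node into or out of a box.

In particular no arity ever exceeds $r$. Renumber the boxes in the order in
which their indices are released, breaking ties arbitrarily and putting last
those never released. Put $\rho_i=\max(r_0,\dots,r_i)$. By (b), if $i$ is
released then its multiplicity is at most $\rho_{i-1}$.

\smallskip
\emph{Counting a family.} Let $p$ be a node of depth $\delta$ strictly inside
$b_i$. To an existing member of its family, of current depth $h$, assign the
weight $\rho_{i-1}r^{h-1}$ if $i$ has not been released and $r^h$ otherwise.
To a destroyed member assign the weight 1. All weights are at least 1, and we
claim that their sum never increases.

Only multiplexing steps need to be checked. If the step does not release $i$,
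it replaces some members by at most $r$ copies each, and each copy has a
weight $r$ times smaller. If it releases $i$, then by (a) it replaces every
existing member, of weight $\rho_{i-1}r^{h-1}$, by at most $\rho_{i-1}$ copies
of weight $r^{h-1}$. So the family has at most
$\rho_{i-1}r^{\delta-1}\leq r^\delta$ members, and
\begin{equation}\label{sum}
V(\sigma)\leq m_0+r^{d-1}\sum_{i=1}^s m_i\,\rho_{i-1}.
\end{equation}

\emph{Summation.} For $1\leq i\leq s$ we have
\[ m_i\,\rho_{i-1}\leq r\,(m_i-\rho_i+\rho_{i-1}). \]
This is clear if $\rho_i=\rho_{i-1}$. Otherwise $\rho_i=r_i\leq m_i$, and
$m_i\rho_{i-1}=(m_i-\rho_i)\rho_{i-1}+\rho_i\rho_{i-1}
\leq(m_i-\rho_i)r+r\rho_{i-1}$.
The right-hand sides telescope, with $\rho_0=r_0$ and $\rho_s=r$. Hence by
(\ref{sizes}) and (\ref{sum}),
\[ V(\sigma)\leq m_0+r^d\bigl(n-1-r-(m_0-r_0)\bigr)
\leq r_0+r^d(n-1-r)\leq r^d(n-r). \]
Finally, the maximum of $x^d(n-x)$ on $[0,n]$ is reached at $x=dn/(d+1)$ and
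equals $S_d(n)$.\qed
\end{proof}

\subsection{Counting the commutations}

In \cite{BM04} the commutations are counted separately between any two rounds
of proper steps. The next lemma counts them over the whole sequence.

\begin{lemma}\label{once}
For any two nodes of $\sigma$, there is at most one step of $\sigma$ in which
one of them crosses the other.
\end{lemma}
\begin{proof}
We first show that if a node $q$ lies in the body of a \textit{let} $p$, it
stays there for as long as both exist.

A commutation enlarges the body of the crossing \textit{let}, and leaves
unchanged the set of nodes in the body of every other \textit{let}. Consider
now a proper step with contractum $v[u/x]$ which both nodes survive. If $p$ is
outside the redex, its body either contains the whole redex or is untouched.
If $p$ is in $v$, its body undergoes a substitution, which removes no node. If
$p$ is in $u$ then so is $q$, and both end up in the leftmost copy of $u$.

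Just after $p$ has crossed $q$, the node $q$ is in the body of $p$. From then
on neither node can be the left child of the other, which a further crossing
would require.\qed
\end{proof}

A good strategy avoids almost all (com1) steps. Order the positions of a term
in preorder: a node comes first, then its left subtree, then its right
subtree. The \emph{leftmost-outermost} strategy always contracts the redex
whose root comes first.

\begin{lemma}\label{leftmost}
In a leftmost-outermost sequence, each \textit{let} crosses at most one other
\textit{let}.
\end{lemma}
The proof is in Appendix \ref{proofleftmost}.

\begin{theorem}[Upper bounds]\label{upper}
Let $t$ be a term of size $n$ and depth $d$, and let $S=S_d(n)$.
\begin{enumerate}
\item Every reduction sequence from $t$ has length at most
\[ \frac{S^2}{6}=\frac{d^{2d}}{6\,(d+1)^{2d+2}}\;n^{2(d+1)}. \]
\item The leftmost-outermost strategy normalizes $t$ in at most $(S+1)^2/8$
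steps.
\item Every reduction sequence from $t$ has at most $S/2$ proper steps, and
all its terms have size at most $S+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma$ be a finite sequence from $t$ and $V=V(\sigma)$, so that
$V\leq S$. Each term of $\sigma$ has size at most $V+1$, and each proper step
destroys nodes of total cost at least 2. This proves the third claim.

Let $\ell$ be the number of \textit{let}s among the nodes of $\sigma$, $a$ the
number of applications, and $b$ the number of abstractions and boxes. Thus
$V=2\ell+a+b$. There are at most $b$ proper steps. By lemma \ref{once} there
are at most $\ell a$ steps (com2) and at most $\binom{\ell}{2}$ steps (com1).
If $\ell\geq1$ the length of $\sigma$ is therefore at most
\[ \ell(a+b)+\binom{\ell}{2}\leq \ell V-\frac32\ell^2\leq\frac{V^2}{6}. \]
If moreover $\sigma$ is leftmost-outermost, lemma \ref{leftmost} gives the
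bound
\[ \ell(a+b)+\ell=\ell(V+1-2\ell)\leq\frac{(V+1)^2}{8}. \]

If $\ell=0$ all steps are ($\beta$) steps, so the length is at most
$V/2\leq(V+1)^2/8$. It remains to compare it with $S^2/6$. For $d=0$ we have
$V/2=(n-1)/2\leq n^2/6$. For $d\geq1$ and $\sigma$ non-empty, $t$ contains a
box, an abstraction and an application, so $V\geq3$ and $V/2\leq V^2/6$.\qed
\end{proof}

\begin{remark}
Let $t$ be a fixed program of depth $d$ and $u$ an argument of depth $e$. By
the bound on families, a reduction of $(t\;u)$ has volume at most
$|t|\,r^d+|u|\,r^e$, where $r\leq\max(|t|,|u|)$. Its length is thus
$O(|u|^{2\max(d,e+1)})$. For instance, on unary integers, which have depth 0,
a program of depth $d\geq1$ runs in $O(|u|^{2d})$ steps. The corresponding
bound in \cite{BM04} has degree $3(d+1)$.
\end{remark}

\section{Optimality of the bounds}\label{optimality}

The proof of proposition \ref{volume} suggests how to build an extremal term.
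It should contain a single multiplexer of arity about $dn/(d+1)$, used at all
$d$ levels, and the remaining size should go to the code being copied.

\subsection{Sharing an iterator}

Write $u^k v$ for $u\,(u\,(\dots(u\;v)))$ with $k$ copies of $u$, and $!^k u$
for $u$ under $k$ boxes. Put
\[ I=\la z.z,\qquad \der(u)=\lt{u}{z}{z},\qquad
\overline r=\la s.\,\lt{s}{f}{\la k.\,f^r k}, \]
and write $\der^k(u)$ for $k$ nested uses of $\der$. We use the types
\[ D=\forall\alpha.\alpha,\qquad T=D\fm D,\qquad E=T\fm T,\qquad N=\;!E\fm E. \]
A term of type $D$ can be given any type, and $\overline r$ has type $N$.

For a closed term $H:E$ of depth 0, define a term $R^H_j$ with $j$ free
variables by $R^H_0=H$ and
\[ R^H_{j+1}(c_0,c_1,\dots,c_j)=
\der^j(c_0)\;\bigl(\lt{(c_1,\dots,c_j)}{(y_1,\dots,y_j)}{!R^H_j(y_1,\dots,y_j)}\bigr). \]

\begin{lemma}\label{sharing}
The term $R^H_j$ has depth $j$ and size $|H|+O(j^2)$. It has type $E$ when its
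variables have type $!^{j-1}N$. If $Q_j$ is obtained by replacing all its
variables by $!^{j-1}\overline r$, then $Q_j\,u\reds H^{r^j}u$ for every $u$.
\end{lemma}
\begin{proof}
All claims follow by induction on $j$. For the last one, note that
$Q_{j+1}\reds\overline r\;!Q_j\reds\la k.\,Q_j^{\,r}\,k$.\qed
\end{proof}

\subsection{Three families of terms}

Given $a\geq0$ and $\ell\geq1$, consider the following closed terms of type
$E$:
\begin{align*}
F&=\la k.\la w.\,\lt{w}{x}{(k\;x)\,\underbrace{x\dots x}_{a}},\\
G_1&=\la k.\la w.\,\der^\ell(k\;w),\\
G_2&=\la k.\la w.\,\lt{w}{x_1}{\lt{x_1}{x_2}{\dots\lt{x_{\ell-1}}{x_\ell}{k\;x_\ell}}},\\
G_3&=\la k.\la w.\,I^\ell(k\;w).
\end{align*}
The size of $F$ is $a$ plus a constant, and that of $G_i$ is $2\ell$ plus a
constant. For $i=1,2,3$ put $t_i=\la e.\la w.s_i$, where
\[ s_i=\lt{!^d\overline r}{c}
{R^F_d(c,\dots,c)\;\bigl(R^{G_i}_d(c,\dots,c)\;(\la v.e)\bigr)\;w}. \]
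For $d=0$ we omit the outer \textit{let} and take $r=0$. Then $t_i$ is a closed
term of depth $d$ and type $D\fm D\fm D$. Its size is $r+a+2\ell+\kappa$, where
$\kappa=O((d+1)^2)$ depends only on $d$ and $i$.

Let $M=r^d$. By lemma \ref{sharing}, $s_i\reds F^M(G_i^M(\la v.e))\;w$.
Unfolding the copies of $F$ and applying (com2) gives
\begin{equation}\label{unfold}
s_i\reds\lt{w}{x_1}{\dots\lt{x_{M-1}}{x_M}{(u_i\;y_1\dots y_{Ma})}},
\end{equation}
where the $y_j$ are among $x_1,\dots,x_M$ and $u_i=G_i^M(\la v.e)\;x_M$.
Moreover:
\begin{itemize}
\item $u_1$ reduces to $\der^{M\ell}(e)$;
\item $u_2$ reduces to a \emph{chain} of $M\ell$ \textit{let}s ending with
$e$, by which we mean that each has a variable as left child and the next one
as body, the last body being $e$;
\item $u_3$ reduces to $I^{M\ell}e$.
\end{itemize}

\begin{lemma}\label{comb}
The term $\der^k(e)\;y_1\dots y_m$ has a reduction of length $\binom k2+km$.
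\end{lemma}
\begin{proof}
By induction on $k$, the term $\der^k(e)$ reduces to a chain of $k$
\textit{let}s in $\binom k2$ steps: first turn $\der^{k-1}(e)$ into a chain,
then let its $k-1$ nodes cross the outer \textit{let}. Each \textit{let} of the
resulting chain then crosses each of the $m$ applications.\qed
\end{proof}

The first part of this reduction is the classical longest chain of rotations
in the Tamari lattice. A better strategy would avoid most of these steps. In
$t_2$, by contrast, no shortcut is available.

\begin{lemma}\label{forced}
Every reduction of $t_2$ to normal form has at least $M^2a\ell$ steps.
\end{lemma}
The idea is to read each reduct as a word, with one letter for the
applications coming from $F$ and another for the \textit{let}s coming from
$G_2$, and to count inversions as for sorting by adjacent transpositions. The
proof is in Appendix \ref{proofforced}.

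\begin{theorem}[Lower bounds]\label{lower}
There is an absolute constant $C$ with the following property. Let $d\geq0$ and
$n\geq C(d+1)^3$, and put $\varepsilon=C(d+1)^3/n$ and $S=S_d(n)$. There are
closed terms $t_1,t_2,t_3$ of size $n$ and depth $d$, typable in ISAL, such
that:
\begin{enumerate}
\item $t_1$ has a reduction of length at least $(1-\varepsilon)S^2/6$;
\item every reduction of $t_2$ to normal form has length at least
$(1-\varepsilon)S^2/8$;
\item $t_3$ has a reduction with at least $(1-\varepsilon)S/2$ proper steps,
and a reduct of size at least $(1-\varepsilon)S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $r=\lfloor dn/(d+1)\rfloor$ and $m=n-r-\kappa$. We choose $a$ and $\ell$
with $a+2\ell=m$, so that $|t_i|=n$. We have $m\geq n/(d+1)-\kappa$ and
$M\geq(dn/(d+1))^d(1-2d/n)$. Hence
\[ Mm\geq\bigl(1-O((d+1)^3/n)\bigr)\,S. \]
Rounding $\ell$ below causes a relative error $O(1/m)=O((d+1)/n)$, provided $C$
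is large enough.

For $t_1$ take $\ell=\lfloor m/3\rfloor$. By (\ref{unfold}) and lemma
\ref{comb} there is a reduction of length at least
\[ \binom{M\ell}{2}+M^2a\ell=\Bigl(\frac1{18}+\frac19\Bigr)(Mm)^2\,(1-O(1/m)), \]
and $\frac1{18}+\frac19=\frac16$. For $t_2$ take $\ell=\lfloor m/4\rfloor$.
Then $a\ell=(1-O(1/m))\,m^2/8$, and lemma \ref{forced} applies. For $t_3$ take
$\ell=\lfloor m/2\rfloor$. The subterm $I^{M\ell}e$ of a reduct has size
$2M\ell+1$ and admits $M\ell$ steps ($\beta$).\qed
\end{proof}

\begin{corollary}
The four equivalents listed in the introduction hold for each fixed $d$, and
more generally for $d=o(n^{1/3})$. They hold both for all terms and for closed
ISAL-typable terms.
\end{corollary}

\section{Extension to unbounded depth}\label{unbounded}

The terms of section \ref{optimality} spend a size of order $d^2$ on
distributing the iterator. To reach depths close to $n$ we can afford only
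about one symbol per level. We therefore use a single tower of boxes, and let
the copies of its contents drive the next phase of copying. The terms of this
section are untyped.

Fix $r\geq3$. We use the standard encodings of tuples and of a queue made of
two lists:
\[ \langle u_1,\dots,u_k\rangle=\la h.\,h\,u_1\dots u_k,\qquad
u::l=\la f\,p\,q.\,f\,u\,l\,p,\qquad \nil=\la f\,p\,q.\,p\,f\,q\,I. \]
They satisfy
\[ (u::l)\;f\;p\;\nil\reds f\;u\;l\;p,\qquad
\nil\;f\;(u::l)\;\nil\reds f\;u\;l\;\nil. \]
So $l\;f\;p\;\nil$ pops an element from the first list $l$. If $l$ is empty,
the second list $p$ is first moved into its place. On states
$\langle l,p,z\rangle$ we define two operations, each with $r$ occurrences of
$x$ in the body of its \textit{let}:
\begin{align*}
\expand&=\la s.\,s\,\bigl(\la l\,p\,z.\;l\;(\la b\,l'p'.\,
\lt{b}{x}{\langle l',\,x::\dots::x::p',\,z\rangle})\;p\;\nil\bigr),\\
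\apply&=\la s.\,s\,\bigl(\la l\,p\,z.\;l\;(\la b\,l'p'.\,
\lt{b}{x}{\langle l',\,p',\,x^r z\rangle})\;p\;\nil\bigr).
\end{align*}
Both pop an element $!u$. The first then pushes $r$ copies of $u$ on the second
list, and the second replaces $z$ by $u^r z$. Now put
\begin{align*}
K_m&=\la s.\,\apply^m(\expand^m s),\qquad Z_m=\langle K_m,\der^m(I)\rangle,\\
P&=\la p.\,p\,\bigl(\la k\,y.\,\langle\la s.\,\apply\,(k\,(\expand\;s)),\;\der(y)\rangle\bigr),
\qquad B_j=\;!^jP.
\end{align*}
These are closed terms, and $P$ has depth 0 and size $O(r)$. We have
$P\,Z_m\reds Z_{m+1}$.

\begin{lemma}\label{queue}
Let $j\geq0$ and $m=r^j$. There are lists $l,p$ such that
\[ K_m\,\langle B_{j+1}::B_{j+1}::\nil,\;\nil,\;Z_0\rangle\reds
\langle l,p,Z_{rm}\rangle. \]
\end{lemma}
\begin{proof}
Successive uses of $\expand$ pop 2 copies of $B_{j+1}$, then $2r$ copies of
$B_j$, and so on. After $h=2(1+r+\dots+r^{j-1})$ of them the queue consists of
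$2m$ copies of $B_1$, all in the same list. As $r\geq3$ we have $h\leq m$. The
next $2m$ pops return these copies of $B_1$, whichever operation performs
them. So the remaining $m-h$ uses of $\expand$ and the $m$ uses of $\apply$ all
pop $B_1=\;!P$. The last component thus becomes $P^{rm}Z_0$, which reduces to
$Z_{rm}$.\qed
\end{proof}

\begin{proposition}\label{deep}
There is an absolute constant $C'$ such that, for all $d\geq2$ and $r\geq3$,
some closed term of depth $d$ and size at most $d+C'(r+\sqrt d)$ has a
reduction of length at least $r^{2(d-1)}/4$.
\end{proposition}
\begin{proof}
Define two closed terms of depth 0 and constant size:
\begin{align*}
U&=\la b.\,\der(b)\;Z_0,\\
\phase&=\la u\,b.\,\lt{b}{x}
{u\;x\;\bigl(\la k\,y.\;k\,\langle x::x::\nil,\nil,Z_0\rangle\,(\la l\,p\,z.z)\bigr)}.
\end{align*}
We claim that $(\phase^jU)\;B_{j+1}\reds Z_{r^j}$. For $j=0$ we have
$U\,B_1\reds P\,Z_0\reds Z_1$. For the induction step,
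$(\phase^{j+1}U)\;B_{j+2}$ reduces to the body of the \textit{let} above with
$u=\phase^jU$ and $x=B_{j+1}$. By the induction hypothesis this reduces to
\[ K_{r^j}\,\langle B_{j+1}::B_{j+1}::\nil,\nil,Z_0\rangle\,(\la l\,p\,z.z), \]
and then to $Z_{r^{j+1}}$ by lemma \ref{queue}.

Write $d-1=q^2+g$ with $q\geq1$ and $0\leq g\leq2q$. The term
\[ \Bigl(\phase^{\,g}\bigl(\overline q\;\,!(\overline q\;\,!\phase)\;U\bigr)\Bigr)\;B_d \]
has depth $d$ and size $d+O(r+\sqrt d)$. It reduces to
$(\phase^{d-1}U)\;B_d$, hence to $Z_m$ with $m=r^{d-1}$. As in lemma
\ref{comb}, the subterm $\der^m(I)$ has a reduction of length
$\binom m2\geq m^2/4$.\qed
\end{proof}

Let $\Lambda(n,d)$ be the greatest length of a reduction from a term of size at
most $n$ and depth at most $d$. Taking $d=n$ places no restriction on the
depth.

\begin{theorem}[All depths]\label{alldepths}
As $n\to\infty$, uniformly for $0\leq d\leq n$,
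\[ \ln\Lambda(n,d)=(2+o(1))\,(d+1)\ln n. \]
Moreover there is $c>0$ such that, for $n$ large enough,
\[ \Bigl(\frac{c\,n}{\ln n}\Bigr)^{2n}\leq\Lambda(n,n)\leq
n^2\Bigl(\frac{n}{\ln n}\Bigr)^{2n}. \]
\end{theorem}
\begin{proof}
Theorem \ref{upper} gives $\Lambda(n,d)\leq n^{2(d+1)}$. For the lower bound
fix $\eta>0$, and choose $d_0\geq2$ such that $(d-1)/(d+1)\geq1-\eta$ for
$d\geq d_0$. Theorem \ref{lower} deals with the finitely many $d<d_0$. For
$d\geq d_0$ apply proposition \ref{deep} with
\[ r=\lfloor n/\ln n\rfloor,\qquad
d'=\min\bigl(d,\;n-\lceil C'(r+\sqrt n)\rceil\bigr). \]
The resulting term has size at most $n$, and $d'=(1-o(1))d$ uniformly. So
\[ \ln\Lambda(n,d)\geq2(d'-1)\ln r-\ln4\geq(2-2\eta-o(1))(d+1)\ln n. \]
This proves the first claim. For $d=n$ we have $d'=n-O(n/\ln n)$, so the same
term gives $\Lambda(n,n)\geq r^{2n}e^{-O(n)}$, which is the second lower bound.

Finally let $t$ have size at most $n$ and depth $d$, and let $r=r(t)$. It has
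at least $d$ boxes, and at least $r$ binary nodes if $r\geq2$, so
$d\leq n-r$. By proposition \ref{volume} its reductions have volume
$V\leq n\,r^{n-r}$, and by the proof of theorem \ref{upper} they have length at
most $V^2$. It remains to see that $r^{n-r}\leq(n/\ln n)^n$. This is clear if
$r\leq n/\ln n$. Otherwise write $r=yn/\ln n$ with $y>1$. Then
$\ln r\geq\frac12\ln n$, so $r^r\geq e^{yn/2}\geq y^n$, and the inequality
follows.\qed
\end{proof}

\section{Conclusion and future work}

We have determined the worst case of reduction in soft lambda-calculus.
\begin{itemize}
\item At depth $d$ the optimal polynomial has degree $2(d+1)$ and leading
coefficient $d^{2d}/(6(d+1)^{2d+2})$. Restricting to typed terms does not lower
it. Choosing the best strategy only multiplies it by $3/4$, and the
leftmost-outermost strategy achieves this.
\item The exponent $2(d+1)$ is asymptotically optimal for all $d\leq n$.
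\end{itemize}
Our asymptotic equivalents are proved for $d=o(n^{1/3})$. For larger depths we
have determined only the logarithm of the maximal length, and only for untyped
terms. It would be interesting to know how deep a typed term can be before it
falls behind the untyped ones. Lemma \ref{once} does not use the soft
discipline, so it may also help to sharpen the bounds for other calculi with
commutation rules, such as that of \cite{Ter01}.

\appendix
\begin{center}{\Large APPENDIX}\end{center}

\section{Proof of lemma \ref{leftmost}}\label{proofleftmost}

Call a position $\pi$ \emph{settled} if it is not the left child of a binary
node and no redex is rooted strictly before it in preorder.

A settled position remains settled under leftmost-outermost steps. Indeed such
a step is rooted at $\pi$ or later, so it does not change the constructs at the
positions before $\pi$. Whether a node is the root of a redex depends only on
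its own construct and on that of its left child. The left child of a binary
node immediately follows it in preorder. So for a node before $\pi$ this child,
which cannot be $\pi$, is also before $\pi$.

Suppose now that $p$ crosses a \textit{let} $q$ located at position $\pi$. No
redex is rooted before $\pi$. Moreover $q$ is not a left child, since its
parent would then be the root of an earlier redex. Thus $\pi$ is settled, and
after the step it is occupied by $p$.

Call \emph{spine} the path that starts at $\pi$ and moves to the body for as
long as it is at a \textit{let}. We claim that $p$ stays on the spine for as
long as it exists. No later step is rooted above $\pi$, since $\pi$ is settled.
A step rooted on the path from $\pi$ to $p$ is a (bang) or (com1) step. It
either destroys $p$, removes another \textit{let} from this path, or inserts a
\textit{let} into it. Any other step leaves the path unchanged. This proves the
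claim.

No node of the spine is a left child, so $p$ never crosses a node again.\qed

\section{Proof of lemma \ref{forced}}\label{proofforced}

The reductions of $t_2$ are those of $s_2$. Mark with $\mA$ the $a$ outer
applications in the body of the \textit{let} of $F$, and with $\mL$ the $\ell$
\textit{let}s of $G_2$. Marks follow the nodes and are inherited by copies. A
\emph{swap} is a step in which a node marked $\mL$ crosses a node marked $\mA$.
We show that at least $M^2a\ell$ swaps are needed.

\subsection{An auxiliary typing}

Consider the types $\tau::=\iota\mid o\mid\tau\to\tau\mid\ !\tau$, with no
linearity constraint. Variables, abstractions and unmarked applications have
the usual rules of simple types. If $u:\tau$ then $!u:\,!\tau$. There are three
more rules.
\begin{itemize}
\item \emph{Ordinary let} (unmarked). If $u:\,!\tau$, and $v:\tau'$ under
$x:\tau$, then $\lt{u}{x}{v}:\tau'$.
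\item \emph{Inert let} (unmarked or marked $\mL$). If $u:\iota$, and $v:o$
under $x:\iota$, then $\lt{u}{x}{v}:o$.
\item \emph{Marked application}. If $u:o$ and $v:\iota$ then $(u\;v):o$.
\end{itemize}
Read $T$ as $\iota\to o$ and the other occurrences of $\fm$ in $E$ and $N$ as
$\to$. Then $e:o,\,w:\iota\vdash s_2:o$, where the inert \textit{let}s are
those of $F$ and $G_2$.

A box never has type $\iota$ and an abstraction never has type $o$. So no
proper step contracts an inert \textit{let} or a marked application. An inert
\textit{let} has type $o$, so the only node of which it can be the left child
is a marked application. It follows that the typing is carried along
reduction. For proper steps this is the substitution lemma. For commutations,
an ordinary \textit{let} has the type of its body, and an inert \textit{let}
that crosses a marked application still has a body of type $o$. In particular,
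every step in which a node marked $\mL$ crosses another node is a swap.

\subsection{Swaps take place at depth 0}

Call \emph{numeric} the types $!^jN$ with $j\geq0$. The following properties
hold in $s_2$:
\begin{itemize}
\item[(i)] every variable free in a box has a numeric type;
\item[(ii)] a box of numeric type contains no mark;
\item[(iii)] no box contains both marks.
\end{itemize}
They are preserved by reduction. Indeed, by (T1) and (T2), material from
outside can enter a box only through a promotion step, as the contents $u$ of
another box, substituted for a free variable. By (i) the box $!u$ then has a
numeric type. So $u$ has no mark by (ii), and its free variables have numeric
types by (i).

The two nodes of a swap lie in the same boxes. By (iii) they are at depth 0.

\subsection{The word of a reduct}

We translate marked terms into simply typed lambda-calculus with constants
$\mA,\mL:o\to o$, erasing $!$ in types. Put $x^\circ=x$,
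$(\la x.u)^\circ=\la x.u^\circ$, $(!u)^\circ=u^\circ$, and
\[ (u\;v)^\circ=\begin{cases}u^\circ\,v^\circ&\text{if unmarked,}\\
\mA\,u^\circ&\text{if marked,}\end{cases}
\qquad
(\lt{u}{x}{v})^\circ=\begin{cases}v^\circ[u^\circ/x]&\text{if unmarked,}\\
\mL\,(v^\circ[u^\circ/x])&\text{if marked.}\end{cases} \]
This translation commutes with substitution. For a reduct $s$ of $s_2$, the
term $s^\circ$ has type $o$ in the context $e:o,\,w:\iota$. Its $\beta$-normal
form is therefore a string of constants applied to $e$. Let
$W(s)\in\{\mA,\mL\}^*$ be this string, read from the outside in. An
\emph{inversion} of a word is a pair of positions carrying $\mA$ and $\mL$ in
this order.

We have $F^\circ=\la k.\la w.\mA^a(k\,w)$ and
$G_2^\circ=\la k.\la w.\mL^\ell(k\,w)$. Hence
$W(s_2)=\mA^{Ma}\mL^{M\ell}$, which has $M^2a\ell$ inversions.

By (\ref{unfold}) and confluence, the normal form of $s_2$ is a chain of
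\textit{let}s ending with $e\;y_1\dots y_{Ma}$. As $e$ has type $o$, all these
applications are marked. So the word of the normal form lies in $\mL^*\mA^*$
and has no inversion.

A step that is not a swap leaves $W$ unchanged. A ($\beta$) step translates
into a $\beta$-conversion, while a (bang) step or a crossing by an unmarked
\textit{let} does not change the translation at all.

It remains to show that a swap $s\red s'$ removes at most one inversion. Let
its redex be $(\lt{u}{x}{v})\;z$, and put $v'=v^\circ[u^\circ/x]$. The redex
translates to $\mA\,(\mL\,v')$ and the contractum to $\mL\,(\mA\,v')$. Let
$s_\mX$ be obtained from $s$ by unmarking this \textit{let} and giving the
application a new mark $\mX$, typed and translated like $\mA$ with a new
constant $\mX:o\to o$. The redex now translates to $\mX\,v'$. So $W(s)$ and
$W(s')$ are obtained from $W(s_\mX)$ by replacing each $\mX$ by $\mA\mL$ and by
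$\mL\mA$ respectively. It suffices to prove that $\mX$ occurs at most once in
$W(s_\mX)$.

For this, interpret $\mA$ and $\mL$ as the identity, which erases these letters
from all words. Every \textit{let} is then translated like an unmarked one, so
every step preserves the word. Reduce $s_\mX$ to normal form. The node marked
$\mX$ has depth 0, so it is never copied. The normal form, whose shape was
described above, thus has at most one application marked $\mX$, and its word
has at most one letter $\mX$. The same then holds for $W(s_\mX)$.

Each step therefore removes at most one of the $M^2a\ell$ inversions, and none
is left in the normal form.\qed

\end{document}
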